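\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\hess}{hess}

\title{The theorem of Gordan and Noether via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Gordan and Noether, a hypersurface of $\bP^n$ with vanishing hessian is a cone when $n\leq 3$. We give a short proof, over any field of characteristic $0$, based on the Leibniz rule and the rank-nullity formula. Following Bricalli, Favale and Pirola, we work in a standard Artinian Gorenstein algebra, but we replace their projective geometry by the study of the annihilator of a single monomial. The same monomial shortens their proof of the strong Lefschetz property for Artinian complete intersections of five quadrics.
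\end{abstract}

\maketitle

\section*{Introduction}

The equation of a cone has vanishing hessian, and Hesse claimed the converse. Gordan and Noether \cite{GN} found that the converse fails in $\bP^n$ for $n\geq 4$, and established it in the remaining cases.

\begin{thA}
Let $\bK$ be a field of characteristic $0$ and let $F\in\bK[z_0,\dots,z_n]$ be a nonconstant form, with $1\leq n\leq 3$. If $\hess(F)=\det\Hess(F)$ is identically zero, then $V(F)\subset\bP^n$ is a cone: after a linear change of coordinates, $F$ omits a variable.
\end{thA}

This result has a well-known translation in terms of standard Artinian Gorenstein algebras, or SAGAs (the definitions are in Section \ref{SEC:1}).

\begin{thB}
Let $R$ be a SAGA over a field of characteristic $0$, with socle in degree $N\geq 2$. If $\dim R^1\leq 4$, then $a^{N-2}\cdot:R^1\to R^{N-1}$ is an isomorphism for some $a\in R^1$.
\end{thB}

Most proofs of Theorem A start as in \cite{GN} (see \cite{Los04,GR09,dB15a,dB15b,WdB17} and \cite[Chapter 7]{Rus16}). One chooses an algebraic relation $g$ among the partial derivatives of $F$, removes the common factor from the components of $\nabla g\circ\nabla F$, and proves the Gordan-Noether identity for the resulting map. It follows that the image of this map lies in its base locus, and it remains to show that the image is linear. The short arguments of Garbagnati and Repetto \cite{GR09} and of de Bondt \cite{dB15b} do so by intersecting two fibers and examining the components of the base locus, while \cite{dB15a} goes through an algebraic classification of quasi-translations of small Jacobian rank.

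The work closest to this note is that of Bricalli, Favale and Pirola \cite{BFP}, who dispense with $g$ and prove Theorem B first. They obtain the identity from a quick differentiation, their \emph{ker-coker principle}. The rest of their proof studies an incidence correspondence by means of dimensions of fibers, projective biduality and secant varieties.
\medskip

We keep the setting of \cite{BFP} and the ker-coker principle, which we reprove, and we remove the geometry. Let $x$ be the element of degree $1$ whose coordinates are indeterminates. If Theorem B fails, then $x^{N-2}y=0$ for some $y\neq 0$ of degree $1$ depending on $x$. Take the last nonzero power of $y$, and multiply it by $x$ for as long as the product stays nonzero. The main point is that the resulting monomial
$$\alpha=x^ky^m$$
annihilates two spaces of linear forms whose dimensions add up to $\dim R^1+2$ (Proposition \ref{PROP:KEY}). This is impossible if $\dim R^1\leq 3$. If $\dim R^1=4$, the two spaces are one and the same hyperplane, and intersecting it with a line gives a contradiction.

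Thus every dimension in the proof is the dimension of a vector space. We need no algebraic relation among the partial derivatives, no factorization of polynomials and no result on algebraic varieties. The form $F$ may be non-reduced, and $\bK$ need not be algebraically closed.
\medskip

Proposition \ref{PROP:KEY} holds in any codimension, and it also applies to the other theorem of \cite{BFP}.

\begin{thC}
In characteristic $0$, the quotient $R$ of $\bK[z_0,\dots,z_4]$ by a regular sequence of five quadrics has the strong Lefschetz property: for general $a\in R^1$, the maps $a^3\cdot:R^1\to R^4$ and $a\cdot:R^2\to R^3$ are bijective. This includes the Jacobian rings of smooth cubic threefolds.
\end{thC}

For the first map, the argument of \cite{BFP} quotes from \cite{Rus16} a lemma on hypersurfaces of $\bP^4$ with vanishing hessian. Here a comparison of dimensions suffices.
\medskip

Section \ref{SEC:1} sets up the notation. Theorem B is proved in Section \ref{SEC:2} and Theorem A is deduced in Section \ref{SEC:3}. The last two sections are complements: Section \ref{SEC:4} contains the proof of Theorem C, and Section \ref{SEC:5} uses the Perazzo cubic to show where the argument stops in $\bP^4$.

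\section{Artinian algebras and the generic linear form}
\label{SEC:1}

Throughout, $\bK$ is a field of characteristic $0$.

\begin{definition}
A {\bf SAGA} with socle in degree $N$ is a finite-dimensional commutative graded algebra $R=\bigoplus_{i=0}^NR^i$, generated by $R^1$ over $R^0=\bK$, such that $R^N\simeq\bK$ and the pairings $R^i\times R^{N-i}\to R^N$ are perfect. Its {\bf codimension} is $\dim R^1$. It has the {\bf strong Lefschetz property in degree} $i\leq N/2$, written $SLP_i$, if $a^{N-2i}\cdot:R^i\to R^{N-i}$ is bijective for some $a\in R^1$.
\end{definition}

Fix a basis $e_0,\dots,e_n$ of $R^1$ and set
$$\bL=\bK(x_0,\dots,x_n),\qquad A=R\otimes_\bK\bL,\qquad x=x_0e_0+\dots+x_ne_n\in A^1.$$
Then $A$ is a SAGA over $\bL$ which contains $R$. Dimensions of subspaces of $A$ are taken over $\bL$. An element $\beta\in A$ with polynomial coefficients has a value $\beta(a)\in R$ at each $a\in R^1$. Evaluation respects products, and $x(a)=a$. For $\alpha\in A$ we write
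$$K_\alpha=\{v\in A^1\mid \alpha v=0\}.$$

\begin{remark}
\label{REM:BASIC}
We will use three immediate facts.
\begin{enumerate}[(a)]
\item If $\alpha\in A^i$ is nonzero and $i<N$, then $K_\alpha\neq A^1$. Otherwise $\alpha A^{N-i}=0$, against duality.
\item By polarization, the powers $a^i$ with $a\in R^1$ span $R^i$, and hence $A^i$. So $x^N\neq0$, and for every nonzero $v\in A^1$ there is $a\in R^1$ with $a^{N-1}v\neq 0$. In particular, $x^{N-1}b\neq 0$ for every nonzero $b\in R^1$.
\item The determinant of $x^{N-2i}\cdot:A^i\to A^{N-i}$ is a polynomial, whose value at $a$ is the determinant of $a^{N-2i}\cdot$. So $SLP_i$ holds if and only if $x^{N-2i}\cdot$ is injective on $A^i$, and then a general $a$ works.
\end{enumerate}
\end{remark}

For $v=\sum v_ie_i\in A^1$, let $\partial_v=\sum v_i\,\partial/\partial x_i$ act on $A=R\otimes\bL$ through the second factor. It is a derivation of $A$ which preserves degrees, and it depends $\bL$-linearly on $v$. We have
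\begin{equation}
\label{EQ:DER}
\partial_vx=v\qquad\mbox{and}\qquad \partial_u\partial_v-\partial_v\partial_u=\partial_w,\quad\mbox{where } w=\partial_uv-\partial_vu.
\end{equation}

\section{The strong Lefschetz property in degree $1$ for codimension $\leq 4$}
\label{SEC:2}

Let $R$ be a SAGA of codimension $n+1$, with socle in degree $N\geq2$, for which $SLP_1$ fails. By Remark \ref{REM:BASIC}(c), after clearing denominators, we can fix $y\in A^1$ with polynomial coefficients such that
$$(\star)\qquad x^{N-2}y=0,\qquad y\neq 0.$$
The first consequence of $(\star)$ is due to Bricalli, Favale and Pirola \cite[Proposition 2.4]{BFP}.

\begin{lemma}[Ker-coker principle]
\label{LEM:KC}
If $j\geq 1$ and $i+j=N-1$, then $x^iy^j=0$.
\end{lemma}

\begin{proof}
The case $j=1$ is $(\star)$. If $x^iy^j=0$ and $i\geq1$, then for all $v\in A^1$
$$0=y\,\partial_v(x^iy^j)=i\,x^{i-1}y^{j+1}v+j\,x^iy^j\,\partial_vy=i\,x^{i-1}y^{j+1}v.$$
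Hence $x^{i-1}y^{j+1}=0$ by Remark \ref{REM:BASIC}(a).
\end{proof}

Consider the following subspaces of $A^1$:
$$T=\bL y+\{\partial_vy\mid v\in A^1\},\qquad U=\{u\in A^1\mid \partial_uy\in\bL y\},\qquad H=\bL x+T.$$
One may think of $T$ and $U$ as the affine tangent spaces to the image and to the fiber of the map $x\mapsto[y]$. Applying $\partial_v$ to $x^{N-1}y=0$ and using $(\star)$, we get $x^{N-1}\partial_vy=0$. Therefore
\begin{equation}
\label{EQ:XT}
x^{N-1}T=0.
\end{equation}
As $x^N\neq 0$, it follows that $x\notin T$, so $\dim H=\dim T+1$. Moreover, $v\mapsto\partial_vy$ induces a linear surjection $A^1\to T/\bL y$ with kernel $U$. The rank-nullity formula gives
\begin{equation}
\label{EQ:DIM}
\dim U+\dim H=n+3.
\end{equation}

\begin{proposition}
\label{PROP:KEY}
There is a nonzero homogeneous $\alpha\in A$, of degree at most $N-2$, such that $K_\alpha$ contains both $H$ and $U$.
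\end{proposition}

\begin{proof}
Let $m\geq1$ be maximal with $y^m\neq0$, and then let $k\geq 0$ be maximal with $\alpha=x^ky^m\neq 0$. By Lemma \ref{LEM:KC} we have $k+m\leq N-2$.

Differentiating $y^{m+1}=0$ gives $y^m\partial_vy=0$ for all $v$, so $\alpha T=0$. Since also $\alpha x=0$, we have $H\subseteq K_\alpha$. If $u\in U$, say $\partial_uy=\lambda y$, then
\[0=\partial_u(x^{k+1}y^m)=(k+1)\,\alpha u+m\lambda\,x^{k+1}y^m=(k+1)\,\alpha u.\qedhere\]
\end{proof}

\subsection{Proof of Theorem B}
Suppose that $(\star)$ holds with $n\leq 3$. By \eqref{EQ:DIM}, Proposition \ref{PROP:KEY} and Remark \ref{REM:BASIC}(a),
$$n+3=\dim U+\dim H\leq 2\dim K_\alpha\leq 2n.$$
So $n=3$, equality holds throughout, and $H=K_\alpha=U$ is a hyperplane of $A^1$. In particular, $T\subseteq U$.
\medskip

{\bf Step 1:} we show that
\begin{equation}
\label{EQ:FLAT}
x^{N-j}t_1\cdots t_j=0\qquad\mbox{for } 1\leq j\leq N\mbox{ and } t_1,\dots,t_j\in T.
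\end{equation}
Let $u\in T$. As $u\in U$, we have $\partial_uy=\lambda y$ for some $\lambda\in\bL$, and \eqref{EQ:DER} gives
$$\partial_u\partial_vy=\partial_v(\lambda y)+\partial_wy\in T\qquad\mbox{for all }v\in A^1.$$
Thus $\partial_uT\subseteq T$. Now we use induction on $j$, starting from \eqref{EQ:XT}. If \eqref{EQ:FLAT} holds for some $j<N$, apply $\partial_u$ to it. The terms containing some $\partial_ut_i$ vanish by the inductive hypothesis, and we are left with $(N-j)\,x^{N-j-1}u\,t_1\cdots t_j=0$. This is the case $j+1$.
\medskip

{\bf Step 2:} we intersect $H$ with a line. Choose $a\in R^1$ such that
$$a^{N-1}y\neq 0\qquad\mbox{and}\qquad b:=y(a)\neq0.$$
This is possible because $\bK$ is infinite and both expressions are nonzero polynomial functions of $a$, the first one by Remark \ref{REM:BASIC}(b). Evaluating Lemma \ref{LEM:KC} at $a$, we obtain
$$b^{N-1}=0\qquad\mbox{and}\qquad (a+\mu b)^{N-1}=a^{N-1}\quad\mbox{for all }\mu\in\bL.$$

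If $b\notin H$, then $a+\mu b\in H$ for some $\mu\in\bL$, since $H$ is a hyperplane. But \eqref{EQ:FLAT} implies $h^{N-1}y=0$ for every $h\in H=\bL x+T$. Hence $a^{N-1}y=(a+\mu b)^{N-1}y=0$, against the choice of $a$.

So $b=sx+t$ with $s\in\bL$ and $t\in T$. By \eqref{EQ:FLAT} we have $0=b^N=s^Nx^N$, so $s=0$ and $b\in T$. Then $x^{N-1}b=0$ by \eqref{EQ:XT}. As $b$ is a nonzero element of $R^1$, this contradicts Remark \ref{REM:BASIC}(b). \qed

\begin{remark}
Some of the steps around Proposition \ref{PROP:KEY} have precedents. Equation \eqref{EQ:XT} belongs to the classical theory (see \cite[Section 3]{WdB17}). Tangent vectors to a fiber are shown to annihilate monomials $x^ky$ in \cite[Section 4]{BFP}, and the device of cutting a fiber with the line through $a$ and $y(a)$ comes from \cite[Proposition 2.13]{BFP}. The conclusion of Step 1 is akin to the known fact that affinely smooth developable varieties of low Gauss rank contain linear spaces larger than expected (see \cite{Pio}).
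\end{remark}

\section{From the strong Lefschetz property to Gordan-Noether}
\label{SEC:3}

The passage from Theorem B to Theorem A is standard (see \cite[Section 3]{BFP}), and it uses only the easy direction of Macaulay's correspondence.

\begin{proof}[Proof of Theorem A]
Let $N=\deg F$ and assume that $V(F)$ is not a cone. Then the partial derivatives of $F$ are linearly independent, and in particular $N\geq2$. Put $e_i=\partial/\partial z_i$ and
$$R=\bK[e_0,\dots,e_n]/\Ann(F),\qquad \Ann(F)=\{D\mid D(F)=0\}.$$
The map $D\mapsto D(F)$ identifies $R^N$ with $\bK$. If $D\in R^i$ is nonzero, then $D(F)$ is a nonzero form of degree $N-i$, so one of its derivatives of order $N-i$ is nonzero. Hence $R$ is a SAGA, and $e_0,\dots,e_n$ is a basis of $R^1$. For $a=\sum a_ie_i$, Taylor's formula gives
$$(a^{N-2}e_ie_j)(F)=(N-2)!\,\frac{\partial^2F}{\partial z_i\partial z_j}(a_0,\dots,a_n).$$
By Theorem B and duality, the bilinear form $(v,w)\mapsto a^{N-2}vw$ on $R^1$ is nondegenerate for some $a$. For this $a$ we get $\hess(F)(a_0,\dots,a_n)\neq0$.
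\end{proof}

\section{Complete intersections of five quadrics}
\label{SEC:4}

Here we use two textbook facts about a polynomial ring in $r$ variables over an infinite field (see \cite{BH}). Its quotient by a regular sequence of $r$ quadrics is a SAGA with Hilbert series $(1+t)^r$. Any ideal generated by quadrics with Artinian quotient contains such a sequence.

Let $R$ be as in Theorem C. Then $A$ is a complete intersection of five quadrics over $\bL$, so $n=4$, $N=5$ and $\dim A^2=10$. The next bound and its proof come from \cite[Proposition 4.1]{BFP}.

\begin{lemma}
\label{LEM:KER}
If $\eta\in A^i$ is nonzero, then $\dim K_\eta\leq i$.
\end{lemma}

\begin{proof}
Let $c=\dim K_\eta$. The algebra $A/(K_\eta)$ is Artinian and presented by quadrics in $5-c$ variables, so it vanishes in degrees $j>5-c$. In these degrees $\eta A^j=0$. Since $\eta A^{5-i}\neq0$, we get $5-i\leq 5-c$.
\end{proof}

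\subsection{Proof of Theorem C}
We treat the two maps in turn. The second step recasts the corresponding argument of \cite{BFP} over $\bL$.
\medskip

{\bf Step 1:} $SLP_1$ holds. Otherwise, \eqref{EQ:DIM}, Proposition \ref{PROP:KEY} and Lemma \ref{LEM:KER} would give
$$7=\dim U+\dim H\leq2\dim K_\alpha\leq 2\deg\alpha\leq 6.$$

{\bf Step 2:} $SLP_2$ holds. Otherwise $xq=0$ for some nonzero $q\in A^2$, and so
\begin{equation}
\label{EQ:Q}
vq+x\,\partial_vq=0\qquad\mbox{for all }v\in A^1.
\end{equation}
Set $P=\bL q+\{\partial_vq\mid v\in A^1\}$. By \eqref{EQ:Q}, the kernel of the surjection $A^1\to P/\bL q$ lies in $K_q$, so $\dim P\geq4$ by Lemma \ref{LEM:KER}. Multiplying \eqref{EQ:Q} by $x$, we find $x^2P=0$. By Step 1, $xv\in P$ then forces $v=0$, so $W=P+xA^1\subseteq A^2$ has dimension at least $9$.

Multiplying \eqref{EQ:Q} by $q$, we find $q^2A^1=0$, so $q^2=0$. Differentiation gives $qP=0$, and hence $qW=0$. Thus $W$ is orthogonal to $qA^1\subseteq A^3$, which has dimension at least $3$ by Lemma \ref{LEM:KER}. This contradicts duality, because $9+3>10$. \qed

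\section{The Perazzo cubic}
\label{SEC:5}

The form $F=z_0z_3^2+2z_1z_3z_4+z_2z_4^2$ is the classical counterexample to Hesse's claim in $\bP^4$. In the algebra attached to it in Section \ref{SEC:3}, extended to $\bL$, take
$$y=x_4^2e_0-x_3x_4e_1+x_3^2e_2,\qquad\mbox{so that}\qquad y(F)=(x_4z_3-x_3z_4)^2.$$
Then $xy=y^2=0$. Hence $(\star)$ holds and $\alpha=y$, and one computes
$$T=\langle 2x_4e_0-x_3e_1,\ 2x_3e_2-x_4e_1\rangle,\qquad U=K_\alpha=\{v\in A^1\mid x_4v_3=x_3v_4\}.$$
We have $\dim U=4$ and $\dim H=3$, in agreement with \eqref{EQ:DIM}. The inclusion $T\subseteq U$ still holds, and with it \eqref{EQ:FLAT}. However, $H$ now has codimension $2$ in $A^1$, so the line used in Step 2 of the proof of Theorem B can miss it.

\begin{thebibliography}{WdB17}

\bibitem[BFP23]{BFP}
D. Bricalli, F. F. Favale and G. P. Pirola, \emph{A theorem of Gordan and Noether via Gorenstein rings}, Selecta Math. (N.S.) \textbf{29} (2023), Paper No. 74. We refer to the January 2022 version, arXiv:2201.07550.

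\bibitem[BH93]{BH}
W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem[dB15a]{dB15a}
M. de Bondt, \emph{Quasi-translations and singular Hessians}, arXiv:1501.05168.

\bibitem[dB15b]{dB15b}
M. de Bondt, \emph{Homogeneous quasi-translations in dimension $5$}, arXiv:1501.04845.

\bibitem[GR09]{GR09}
A. Garbagnati and F. Repetto, \emph{A geometrical approach to Gordan-Noether's and Franchetta's contributions to a question posed by Hesse}, Collect. Math. \textbf{60} (2009), 27--41.

\bibitem[GN76]{GN}
P. Gordan and M. Noether, \emph{Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet}, Math. Ann. \textbf{10} (1876), 547--568.

\bibitem[Los04]{Los04}
C. Lossen, \emph{When does the Hessian determinant vanish identically?}, Bull. Braz. Math. Soc. (N.S.) \textbf{35} (2004), 71--82.

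\bibitem[Pio02]{Pio}
J. Piontkowski, \emph{Affinely smooth developable varieties of low Gauss rank}, preprint, 2002.

\bibitem[Rus16]{Rus16}
F. Russo, \emph{On the geometry of some special projective varieties}, Lecture Notes of the Unione Matematica Italiana 18, Springer, 2016.

\bibitem[WdB17]{WdB17}
J. Watanabe and M. de Bondt, \emph{On the theory of Gordan-Noether on homogeneous forms with zero Hessian (improved version)}, arXiv:1703.07624.

\end{thebibliography}

\end{document}
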